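# High-rate Reed–Solomon codes can be encoded and decoded in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Al-Naffouri and Han decode the Reed–Solomon code of length $n=2^m$ over $\mathbb F_{2^m}$, with $r=n-k$ parity symbols, in $O(n\lg r+r\lg^2r)$ field operations. We show that $O(n)$ operations suffice whenever $r\le n^{1-\varepsilon}$, for any fixed $\varepsilon>0$. This is optimal. The algorithm is deterministic, corrects errors and erasures up to the full unique-decoding bound, and works in every fixed characteristic. For $r\le n^{1/2-\varepsilon}$ we also obtain Boolean circuits of size linear in the number of input bits. The main ingredient is a linear-size encoder for Reed–Muller codes of order up to $(1/2-\varepsilon)m$.

## 1. Introduction

Fix a prime $p$; the main case is $p=2$. Implied constants may depend on $p$, and $\lg=\log_2$. Let $K$ be a finite field of characteristic $p$, and let $V\subseteq K$ be an $\mathbb F_p$-subspace of size $n=p^m$, where $m\ge2$. With the convention $0^0=1$, put

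$$
C(V,r)=\Big\{c\in K^V:\ \sum_{z\in V}c_zz^j=0\ \text{ for }0\le j<r\Big\}.
$$

This is the Reed–Solomon code formed by evaluating the polynomials of degree less than $k=n-r$ on $V$. The equivalence follows from Lagrange interpolation, because $\prod_{w\in V\setminus\{z\}}(z-w)$ is the same for all $z\in V$.

### 1.1 Previous results

For $V=K=\mathbb F_{2^m}$ and $r$ a power of two, Lin, Al-Naffouri and Han [1] used the transform of [2] to decode in

$$
O(n\lg r+r\lg^2r) \tag{1}
$$

operations. This matched Justesen's $O(n\lg^2 n)$ bound for Fermat fields [3]. The first term pays for the syndromes and the root search, and the second for the key equation.

Later work improved the constants and the hardware cost [4, 5, 6], but the first term still has order $n\lg r$. Similarly, Gray-code enumeration tabulates a Boolean polynomial of degree $d$ in $O(d\,2^m)$ operations, after an initialization [7].

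In 2026 the $n\lg n$ bound for Fourier transforms was broken [8]. Polynomials of degree $r$ in characteristic two can now be multiplied by circuits of size $O(r(\lg r)^\alpha)$ for every $\alpha>1/2$. We take this statement from [9, §1], which attributes it to Theorem 7.1 of its own reference 9. Inserting it into the blockwise chirp transform and the half-GCD algorithm gives a decoder of cost

$$
O\big(n(\lg r)^{\alpha}+r(\lg r)^{1+\alpha}\big)\qquad\text{for every }\alpha>1/2. \tag{2}
$$

We regard (2) as the best previously available bound. For full Kronecker-power transforms, including the Reed–Muller transform, the exponent $1/2$ is attained up to $o(1)$ and is conditionally optimal [10, Theorem E]. Our proofs use none of these 2026 results.

### 1.2 New results

As in [1], operation counts allow precomputed constants that depend only on the code.

**Theorem 1.** Let $r\ge1$ satisfy

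$$
\log_p(n/r)\ge10\sqrt{m\lg m}, \tag{3}
$$

and put $\lambda=\lg n/\lg(n/r)$. Each of the following tasks takes $O(\lambda n)$ operations in $K$ if $V=K$, and $O(\lambda^2n)$ operations for general $V$.

1. Evaluate a polynomial of degree less than $r$ at all points of $V$.
2. Compute the $r$ syndromes $\sum_z y_zz^j$ of a word $y\in K^V$.
3. Encode $C(V,r)$ systematically, with any choice of parity positions.
4. Given a word with $\kappa\le r$ erasures, find the codeword that differs from it in at most $(r-\kappa)/2$ other positions, or report that none exists.

If $V=K$ and $K$ is given by an irreducible polynomial over $\mathbb F_p$, these tasks take deterministic time $O(\lambda n)$ on a word RAM with $\Theta(\lg n)$-bit words, **including all precomputation**.

The theorem has the following consequences.

- **Optimality.** If $r\le n^{1-\varepsilon}$, then $\lambda\le1/\varepsilon$ and the cost is $O_\varepsilon(n)$. A decoder must read at least $k$ symbols, so this is optimal. At $r=n^{0.99}$, for example, (1) gives $n\lg n$ and (2) gives $n(\lg n)^{1/2+o(1)}$.
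- **Range of the improvement.** Throughout (3), $\lambda n=o(n\sqrt{\lg r})$ as $r\to\infty$. Indeed, $\lambda\le2$ if $r\le\sqrt n$, and $\lambda\le\sqrt{m/\lg m}$ always. Among the redundancies $r=2^t$, $t<m$, treated in [1], condition (3) holds for all but a vanishing fraction of the values of $t$.
- **Any rate, with fewer errors.** For every $k$, up to $\tau\le\min\{n^{1-\varepsilon},(n-k)/2\}$ errors can be corrected in $O_\varepsilon(n)$ operations. The reason is that $C(V,n-k)\subseteq C(V,2\tau)$.

We do not improve (2) for full-radius decoding outside (3). In particular, we do not improve it at a fixed rate $k/n<1$, where the key equation dominates. Our bounds are asymptotic, and we make no claim about practical lengths.

For smaller redundancy, even the Boolean circuit size is linear in the input length.

**Theorem 2.** Fix $0<\varepsilon<1/2$. Let $n=2^m$ and $K=\mathbb F_n$.

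1. The binary Reed–Muller code of length $n$ and order at most $(1/2-\varepsilon)m$ has an encoder with $O_\varepsilon(n)$ XOR gates.
2. If $r\le n^{1/2-\varepsilon}$, then $C(K,r)$ can be encoded systematically, and decoded from $\lfloor r/2\rfloor$ errors, by fan-in-two Boolean circuits of size $O_\varepsilon(n\lg n)$.

Note that a received word has $n\lg n$ bits.

### 1.3 The idea

Suppose we want the value tables of two affine functions $f_1,f_2$ on a Boolean cube. Working one monomial at a time, we can write

$$
f_1=g_1+g_3,\qquad f_2=g_2+g_3,
$$

where $g_i$ does not depend on $x_i$. Three half-size tables then replace two full tables, at the price of one addition per entry.

In general, a monomial of degree at most $d$ omits at least $m-d$ variables. An erasure code therefore expresses $m-d$ polynomials of degree $d$ in terms of $m$ polynomials that each omit a variable. For $d\le(1/2-\varepsilon)m$, the total table size shrinks by a constant factor. If the erasure code has a linear-size circuit, this step costs $O(1)$ per entry, and repeating it gives a geometric series.

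To our knowledge this recursion is new. Using a code to share work among several instances is reminiscent of Uhlig's mass-production technique [11]. The additive structure of $\mathbb F_{2^m}$ was used for root search in [12], and its Reed–Muller structure was used for syndromes in [5].

## 2. Conventions and cited tools

A *linear circuit* is a directed acyclic graph with edge weights in $K$. Each non-input vertex computes the weighted sum of its predecessors. The *size* is the number of edges, and evaluation takes at most one addition and one multiplication per edge. Each entry of the computed matrix is a sum of path weights, so reversing all edges gives a circuit for the transposed matrix.

We use the following known results. The last two are needed only for Theorem 2.

**(F1)** For every $s$ there is an *$s$-superconcentrator* with $O(s)$ edges, and one can be constructed in time $s^{O(1)}$ [13, 14]. This is an acyclic graph with $s$ inputs and $s$ outputs in which, for every $W\le s$, any $W$ inputs can be joined to any $W$ outputs by $W$ vertex-disjoint paths.

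**(F2)** Over any field, $O(r\lg^3(2r))$ operations suffice for each of the following [15, Chapters 8 and 10–12]:

- multiplying two polynomials of degree at most $r$;
- multiplying at most $r$ linear factors;
- finding the minimal polynomial of a linear recurrent sequence of order at most $\tau\le r$ from its first $2\tau$ terms.

**(F3)** There is a constant $\delta>0$ such that, for every $s$, some binary linear code of dimension $s$, length $O(s)$ and relative distance at least $\delta$ has an encoding linear circuit of size $O(s)$ [16].

**(F4)** A multitape Turing machine running in time $T$ can be simulated by Boolean circuits of size $O(T\lg T)$ [17].

We assume throughout that $m$ is sufficiently large. Bounded $m$ affects only the implied constants.

## 3. Tabulating polynomials of low total degree

Fix a real number $\rho$ with

$$
4\sqrt{m\lg m}\le\rho\le m,
$$

and set

$$
d=\Big\lfloor\frac{(p-1)(m-\rho)}2\Big\rfloor,\qquad
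a=m-\lfloor\rho/2\rfloor,\qquad
\gamma=1-\frac{\rho}{4m}.
$$

Write $|\mu|=\sum_i\mu_i$, and define

$$
M_u=\{\mu\in\{0,\dots,p-1\}^u:\ |\mu|\le d\},\qquad D_u=|M_u|.
$$

Let $R_u$ be the $K$-span of the monomials $x^\mu$ with $\mu\in M_u$. To *tabulate* a polynomial in $R_u$ is to compute its $p^u$ values on $\mathbb F_p^u$ from its $D_u$ coefficients.

**Theorem 3.** If $|K|\ge n$, then polynomials in $R_m$ can be tabulated by a linear circuit of size $O(nm/\rho)$.

We first record that coefficient lists are much shorter than value tables. Hoeffding's inequality, applied to a sum of $u$ independent uniform digits, gives

$$
\frac{D_u}{p^u}\le
\exp\left(-\frac{2\big((p-1)u/2-d\big)^2}{u(p-1)^2}\right)
\qquad(a\le u\le m).
$$

The difference $(p-1)u/2-d$ is at least $(p-1)\rho/4$ in this range, and at least $(p-1)\rho/2$ when $u=m$. Since $\rho^2\ge16m\lg m$, it follows that

$$
D_u\le p^u/m^2\quad(a\le u\le m),\qquad D_m\le n/m^8. \tag{4}
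$$

### 3.1 A matrix with a small circuit and prescribed nonzero minors

The link between superconcentrators and nonzero minors goes back to Valiant [13]. We choose the weights greedily, as in deterministic network coding [18].

**Lemma 4.** Let $\mathcal J$ be a family of $W$-element subsets of $\{1,\dots,s\}$ with $|\mathcal J|<|K|$. There is a matrix $B\in K^{W\times s}$ such that

- the map $g\mapsto Bg$ has a linear circuit of size $O(s)$;
- the column submatrix $B_J$ is invertible for every $J\in\mathcal J$.

The circuit can be found with $s^{O(1)}+O(s^4|\mathcal J|)$ field and word operations.

*Proof.* Take the graph from (F1) and fix $W$ of its outputs. An assignment $w$ of edge weights defines a $W\times s$ matrix $B(w)$. Put $\Delta_J(w)=\det B(w)_J$.

No path uses an edge twice. Changing one weight by $\xi$ therefore changes $B(w)$ by $\xi$ times a fixed matrix of rank at most one. Hence $\Delta_J$ is an affine function of each individual weight.

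For each $J$, choose $W$ vertex-disjoint paths from $J$ to the fixed outputs. Let $w^J$ be $1$ on these paths and $0$ elsewhere. Then $B(w^J)_J$ is a permutation matrix, so $\Delta_J(w^J)\ne0$.

Now process the edges one at a time, keeping $\Delta_J(w^J)\ne0$ for every $J$. Vary the weight of the current edge in $w^J$. The determinant is a nonzero affine function of that weight, so it vanishes for at most one value. Since $|\mathcal J|<|K|$, some value is safe for all $J$. Give the edge this value in every $w^J$. After the last edge, all the assignments coincide, and they define $B$.

The paths are found by maximum flow. Each pair consisting of an edge and a set $J$ needs two determinant evaluations, at cost $O(s^3)$. A safe value is found by marking the forbidden ones among the first $|\mathcal J|+1$ field elements. ∎

### 3.2 Removing one variable

A *$(W,L)$-reduction* is a procedure that, for each $a<u\le m$, tabulates $W$ polynomials in $R_u$ using

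- $L$ tabulations of polynomials in $R_{u-1}$, and
- linear circuits of total size $O(Wp^u)$ before and after those tabulations.

**Lemma 5.** If $|K|\ge n$, there is a $(W,L)$-reduction with $W=O(m)$ and $L\le\gamma pW$.

*Proof.* Put $s=(p-1)a$ and $W=s-d$. Then

$$
2W-s=s-2d\ge\frac{(p-1)\rho}{2}\ge\frac{s\rho}{2m}. \tag{5}
$$

Consequently $s/(2W)\le(1+\rho/(2m))^{-1}\le\gamma$.

Index $s$ columns by the pairs $(i,j)$ with $1\le i\le a$ and $1\le j\le p-1$. Call $(i,j)$ *allowed* for $\mu\in M_u$ if $\mu_i<j$. For $p=2$, this says that $x^\mu$ omits $x_i$.

Exactly $\sum_{i\le a}\mu_i\le d$ pairs are not allowed. We can therefore choose a set $J_\mu$ of $W$ allowed pairs, depending only on $(\mu_1,\dots,\mu_a)$. There are at most $D_a<|K|$ such sets. Lemma 4 gives one matrix $B$ for which every $B_{J_\mu}$ is invertible.

Let $T_\mu\in K^{s\times W}$ consist of $B_{J_\mu}^{-1}$ in the rows $J_\mu$ and zeros in the other rows. Then $BT_\mu=I$.

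Write the $W$ input polynomials as a column vector

$$
\mathbf f=\sum_{\mu\in M_u}\mathbf c_\mu x^\mu,\qquad \mathbf c_\mu\in K^W,
$$

and define

$$
\mathbf g=(g_{ij})=\sum_{\mu\in M_u}(T_\mu\mathbf c_\mu)\,x^\mu.
$$

Then

$$
\mathbf f=B\mathbf g. \tag{6}
$$

Computing the coefficients of $\mathbf g$ by ordinary matrix–vector products costs $O(sWD_u)$. By (4), this is $O(Wp^u)$.

The component $g_{ij}$ contains only monomials with $\mu_i<j$. Thus

$$
g_{ij}=\sum_{l=0}^{j-1}x_i^l\,g_{ijl}, \tag{7}
$$

where $g_{ijl}$ does not involve $x_i$. After renumbering its variables, each $g_{ijl}$ belongs to $R_{u-1}$. The number of these polynomials is

$$
L=a\sum_{j=1}^{p-1}j=\frac{sp}{2}\le\gamma pW.
$$

Suppose they have been tabulated. At each point $x\in\mathbb F_p^u$, equation (7) gives $\mathbf g(x)$ with $O(s)$ edges. By (6), the circuit for $B$ then gives $\mathbf f(x)$ with $O(s)$ more edges. Since $s\le2W$, the total is $O(Wp^u)$. ∎

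### 3.3 The recursion

The next lemma needs no assumption on $|K|$.

**Lemma 6.** Suppose there is a $(W,L)$-reduction with $W=O(m)$ and $L\le\gamma pW$. Then a single polynomial in $R_m$ can be tabulated by a linear circuit of size $O(nm/\rho)$.

*Proof.* Put $b=\lceil\log_pW\rceil=O(\lg m)$ and $h=m-b-a$. For large $m$,

$$
h=\lfloor\rho/2\rfloor-b\ge\rho/3.
$$

*Creating a batch.* Substitute all values from $\mathbb F_p$ for $b$ variables, one variable at a time. When $u$ variables remain, the next substitution costs $O(p^{m-u}D_u)=O(n/m^2)$ by (4). So with $O(n)$ edges we obtain $N_0=p^b$ polynomials in $R_{m-b}$, whose tables together form the required table.

*Reducing.* At stage $j<h$ we have $N_j$ polynomials in $R_{m-b-j}$. Divide them into groups of $W$, padding the last group with zero polynomials, and apply the reduction to each group. This gives

$$
N_{j+1}=L\lceil N_j/W\rceil\le\gamma p(N_j+W).
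$$

Let $v_j=N_jp^{m-b-j}$ be the total table size at stage $j$, so that $v_0=n$. Since $Wp^{m-b}\le n$,

$$
v_{j+1}\le\gamma\,(v_j+2^{-j}n).
$$

As $\gamma\ge3/4$, induction yields

$$
v_j\le\gamma^jn\Big(1+\sum_{i\ge0}(2\gamma)^{-i}\Big)\le4\gamma^jn.
$$

Stage $j$ uses $O(v_j+2^{-j}n)$ edges. All stages together use $O(n/(1-\gamma))=O(nm/\rho)$ edges.

*Finishing.* Tabulate each of the remaining polynomials by the usual variable-by-variable method, at cost $O(ap^a)$ each. The total is $O(mv_h)$. This is $O(n)$, because

$$
\gamma^h\le\exp\big(-\rho^2/(12m)\big)\le1/m.\qquad∎
$$

Lemmas 5 and 6 prove Theorem 3.

## 4. Univariate polynomials

Choose a basis of $V$ over $\mathbb F_p$, and let $x_1,\dots,x_m:V\to\mathbb F_p$ be the coordinate functions. Let $\operatorname{wt}(e)$ denote the sum of the base-$p$ digits of $e$.

### 4.1 Changing coordinates

The function $z\mapsto z^e$ has degree at most $\operatorname{wt}(e)$ in the coordinates $x_i$. We need to carry out this conversion using only the short coefficient lists.

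**Lemma 7.** Let $f(Z)=\sum_e c_eZ^e$, where $e$ ranges over the integers $0\le e<n$ with $\operatorname{wt}(e)\le d$. A linear circuit of size $O(m^4D_m)$ computes, from the $c_e$, the coefficients of a polynomial $F\in R_m$ such that

$$
f(z)=F(x_1(z),\dots,x_m(z))\qquad(z\in V).
$$

*Proof.* Let $\mathcal L$ be the space of $\mathbb F_p$-linear maps $V\to K$. It has dimension $m$ over $K$ and is closed under pointwise $p$th powers.

The coordinate functions form one basis of $\mathcal L$. The maps $z,z^p,\dots,z^{p^{m-1}}$ form another, because a nonzero linear combination of them has at most $p^{m-1}$ roots.

For a basis $\ell=(\ell_1,\dots,\ell_m)$, consider expressions $\sum_{\mu\in M_m}c_\mu\ell^\mu$. Expanding the exponents in base $p$ gives such an expression for $f$ in the second basis. We want one in the first.

Gaussian elimination connects the two bases by $O(m^2)$ elementary changes. It suffices to perform each change with $O(m^2D_m)$ edges. Swaps and scalings merely permute or scale the coefficients.

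It remains to treat $\ell_i=\ell_i'+c\ell_j'$ with $i\ne j$ and the other basis elements unchanged. Write $\mathbf 1_j$ for the $j$th unit vector, and put

$$
M^+=\{\nu+p\mathbf 1_j:\ \nu\in M_m,\ 1\le j\le m,\ |\nu|+p\le d\}.
$$

Then $|M^+|\le mD_m$. By the binomial theorem, each $\ell^\mu$ expands into at most $p$ monomials in $\ell'$, with exponents in $M_m\cup M^+$.

Since $\mathcal L$ is closed under $p$th powers, there are constants $c_{jl}$ with $(\ell_j')^p=\sum_l c_{jl}\ell_l'$. Hence, as functions on $V$,

$$
(\ell')^{\nu+p\mathbf 1_j}=\sum_{l=1}^m c_{jl}\,(\ell')^{\nu+\mathbf 1_l}.
$$

Every exponent on the right lies in $M_m\cup M^+$ and has smaller total degree than the exponent on the left. Use this identity to eliminate the exponents in $M^+$, in decreasing order of total degree. Each is treated once, with $O(m)$ edges. The total is $O(m^2D_m)$. ∎

By (4), the circuit of Lemma 7 has size $o(n)$. Combining it with Theorem 3 gives the following.

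**Corollary 8.** A polynomial of degree less than $n$, all of whose exponents have weight at most $(p-1)(m-\rho)/2$, can be evaluated on $V$ by a linear circuit of size $O(nm/\rho)$.

### 4.2 Halving the weights

Under (3), put

$$
t=\lceil\log_pr\rceil,\qquad \sigma=m-t.
$$

Then $\sigma\ge9\sqrt{m\lg m}$ and $m/\sigma=O(\lambda)$.

An exponent below $p^t$ can have weight $(p-1)t$. Corollary 8 alone therefore reaches only degrees below about $\sqrt n$. We remove this restriction by splitting the polynomial.

**Proposition 9.** Under (3), polynomials of degree less than $r$ can be evaluated on $V$ by a linear circuit of size $O(\lambda n)$ if $V=K$, and of size $O(\lambda^2n)$ in general.

*Proof.* Let $f=\sum_{e<p^t}c_eZ^e$. Since $f(0)=c_0$, we need only consider nonzero points.

*The case $V=K$.* Take $\rho=\sigma$, so that $d=\lfloor(p-1)t/2\rfloor$. Define

$$
f_0=\sum_{\operatorname{wt}(e)\le d}c_eZ^e,\qquad
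f_1=\sum_{\operatorname{wt}(e)>d}c_eZ^{p^t-1-e}.
$$

We have $\operatorname{wt}(p^t-1-e)=(p-1)t-\operatorname{wt}(e)$, so every exponent of $f_1$ also has weight at most $d$. Evaluate $f_0$ and $f_1$ by Corollary 8. Then use

$$
f(z)=f_0(z)+z^{p^t-1}f_1(z^{-1})\qquad(z\ne0). \tag{8}
$$

The total size is $O(nm/\sigma)=O(\lambda n)$.

*General $V$.* Inversion need not preserve $V$, so we shift the exponents instead. Choose an integer $P$ coprime to $p$ with $8m/\sigma\le P\le8m/\sigma+2$. Put

$$
q_j=\lfloor jp^t/P\rfloor\qquad(0\le j<P).
$$

We claim that for each $e<p^t$ there is a $j$ with

$$
\operatorname{wt}(e+q_j)\le(p-1)(m-\sigma/2)/2. \tag{9}
$$

For $0\le i<t$, digit $i$ of $e+q_j$ equals $\lfloor py_j\rfloor$, where $y_j$ is the fractional part of

$$
\frac{e}{p^{i+1}}+\frac{jp^{t-i-1}}{P}.
$$

Since $P$ is coprime to $p$, the points $y_j$ are equally spaced in $[0,1)$, with spacing $1/P$. On this interval the function $\lfloor py\rfloor$ is nondecreasing, lies between $0$ and $p-1$, and has integral $(p-1)/2$. Its average over the $y_j$ is therefore at most $(p-1)(1/2+1/P)$.

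Also $e+q_j<2p^t\le n$, so the digits in positions $t$ and above sum to at most $1$. The average of $\operatorname{wt}(e+q_j)$ over $j$ is thus at most

$$
(p-1)\Big(\frac t2+\frac\sigma8\Big)+1
\le(p-1)\Big(\frac t2+\frac\sigma4\Big),
$$

where we used $t/P\le\sigma/8$ and $\sigma\ge8$. This proves (9).

Assign each $e$ to one $j$ satisfying (9). Let $f_j$ be the sum of the terms $c_eZ^{e+q_j}$ assigned to $j$. Then

$$
f(z)=\sum_{j<P}z^{-q_j}f_j(z)\qquad(z\ne0).
$$

Corollary 8 applies to each $f_j$ with $\rho=\sigma/2$. The total size is $O(Pnm/\sigma)=O(\lambda^2n)$. ∎

## 5. Proof of Theorem 1

Task 1 is Proposition 9. The matrix of task 2 is the transpose of the evaluation matrix, so reversing the circuit solves task 2. Task 3 is a special case of task 4: declare the $r$ parity positions erased.

### 5.1 Errors and erasures

Task 4 now follows from classical syndrome decoding. We give the details to account for the cost and for the position $z=0$.

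Let $E_0$ be the set of $\kappa$ erased positions, and fill them with zeros to obtain $y\in K^V$. Put $\tau=\lfloor(r-\kappa)/2\rfloor$. Suppose first that a codeword $c$ differs from $y$ outside $E_0$ exactly on a set $E_1$ with $|E_1|\le\tau$. Such a codeword is unique, since the minimum distance is $r+1$. Write $\eta=y-c$ and $E=E_0\cup E_1$.

**Step 1.** Use task 2 to compute

$$
S_j=\sum_{z\in V}y_zz^j=\sum_{z\in E}\eta_zz^j\qquad(0\le j<r).
$$

**Step 2.** Compute $\Gamma(Z)=\prod_{z\in E_0}(Z-z)=\sum_i\Gamma_iZ^i$. One polynomial multiplication gives

$$
S_j'=\sum_i\Gamma_iS_{i+j}=\sum_{z\in E_1}\eta_z\Gamma(z)z^j\qquad(0\le j<2\tau).
$$

Extend the sequence to all $j\ge0$ by the last formula. Its generating function is

$$
\sum_{j\ge0}S_j'Z^{-j-1}=\sum_{z\in E_1}\frac{\eta_z\Gamma(z)}{Z-z}.
$$

All the residues are nonzero, so the minimal polynomial of the sequence is $\Lambda=\prod_{z\in E_1}(Z-z)$. Compute it by (F2).

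**Step 3.** Evaluate $\Lambda$ on $V$ by task 1. Its zeros form $E_1$.

**Step 4.** Put $\Psi=\Gamma\Lambda$, which has degree at most $r$. Define $\Omega$ by

$$
\frac{\Omega(Z)}{\Psi(Z)}=\sum_{z\in E}\frac{\eta_z}{Z-z}.
$$

Then $\Omega$ is the polynomial part of $\Psi\sum_{j<r}S_jZ^{-j-1}$, because the omitted terms of the series contribute only negative powers. Both $\Omega$ and $\Psi'$ have degree less than $r$. Evaluate them by task 1, and recover

$$
\eta_z=\Omega(z)/\Psi'(z)\qquad(z\in E).
$$

On an arbitrary input, run the same steps and reject if a step fails or exceeds its operation bound. Check the proposed output by computing its syndromes and counting the changed positions outside $E_0$. The algorithm then accepts exactly when the required codeword exists.

We have used tasks 1 and 2 a constant number of times. By (F2) and (3), the remaining work is $O(n+rm^3)=O(n)$. This proves the operation counts.

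### 5.2 Precomputation and word-RAM time

Let $V=K$. Store a field element as the integer in $[0,n)$ whose base-$p$ digits are its coordinates. The same integer is its address in a value table.

*Field arithmetic.* Cut each operand into three pieces of at most $\lceil m/3\rceil$ digits. Addition and multiplication then take $O(1)$ lookups in tables indexed by pairs of pieces. These tables can be built in time $n^{2/3}m^{O(1)}=o(n)$.

*The constants in (8).* Prefix products give all inverses with $O(n)$ multiplications and one inversion. The additive map $z\mapsto z^{p^t}$ is tabulated with $O(n)$ additions from its values on a basis. Multiplying the two tables entry by entry gives $z^{p^t-1}$.

*Data indexed by monomials.* Constructing $B$ and all the $T_\mu$ takes time $m^{O(1)}+O(m^4D_m)$. An exponent vector can be located in a sorted list in time $O(m^2)$. So the circuit of Lemma 7, and the tables that delete one coordinate from an exponent vector, can be built in time $m^{O(1)}+O(m^6D_m)$. By (4), all this is $o(n)$. Every group in Lemma 6 uses these same data.

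*Data indexed by points.* The addresses needed in (7) are obtained by deleting one base-$p$ digit from an integer. This takes $O(1)$ word operations.

The circuit of Proposition 9 can therefore be written down, reversed and evaluated in time $O(\lambda n)$. The algorithms in (F2) take time $rm^{O(1)}=o(n)$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### 6.1 Reed–Muller encoding with XOR gates

Use Section 3 with $p=2$, coefficient field $\mathbb F_2$, and $\rho=2\varepsilon m$. Constants may now depend on $\varepsilon$. By Lemma 6, it suffices to replace Lemma 5 by a reduction over $\mathbb F_2$. We do this by giving each variable a block of columns.

Put

$$
\beta=\lceil24m/\rho\rceil=\lceil12/\varepsilon\rceil,\qquad
s=\beta a,\qquad W=\beta(a-d)-2a.
$$

Inequality (5) for $p=2$ says that $2(a-d)/a\ge1+\rho/(2m)$. Hence

$$
\frac{2W}{s}=\frac{2(a-d)}a-\frac4\beta\ge1+\frac{\rho}{3m},
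$$

and so $s\le2\gamma W$.

**Lemma 10.** There is a binary $W\times s$ matrix $B$ with a linear circuit of size $O(s)$ and the following property. If its columns are divided into $a$ consecutive blocks of size $\beta$, then any $a-d$ blocks together have rank $W$.

*Proof.* We use a variant of the constructions in [19, 20].

Let $G\in\mathbb F_2^{N\times s}$ be the encoding matrix from (F3), so that $N=O(s)$. Let $G_0$ consist of its first $W$ columns.

There is a bipartite graph on $N+N$ vertices, with $O(N)$ edges, in which any two sets of at least $\delta N$ vertices on opposite sides are joined by an edge. Indeed, $\lceil2N/\delta^2\rceil$ independent random edges fail to have this property with probability at most $4^N\exp(-2N)<1$. Fix such a graph, discarding repeated edges.

Let $A\in\mathbb F_2^{N\times N}$ have independent uniform bits at the edges of this graph and zeros elsewhere. Put

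$$
B=G_0^{\mathsf T}AG.
$$

Each of the three factors has a linear circuit of size $O(s)$.

For nonzero $\xi\in\mathbb F_2^W$ and $\zeta\in\mathbb F_2^s$, the supports of $G_0\xi$ and $G\zeta$ are joined by an edge. Thus $\xi^{\mathsf T}B\zeta$ is a nonzero linear form in the random bits, and is unbiased. As this holds for every nonzero $\zeta$, the vector $\xi^{\mathsf T}B$ is uniform on $\mathbb F_2^s$.

The probability that $\xi^{\mathsf T}B$ vanishes on some $a-d$ blocks, for some nonzero $\xi$, is therefore at most

$$
2^W\,2^a\,2^{-\beta(a-d)}=2^{-a}<1.\qquad∎
$$

A monomial $x^\mu$ with $\mu\in M_u$ omits at least $a-d$ of the first $a$ variables. By Lemma 10, $B$ has a right inverse $T_\mu$ whose nonzero rows lie in the blocks of those omitted variables.

As in Lemma 5, put $\mathbf g=\sum_\mu(T_\mu\mathbf c_\mu)x^\mu$. Then $\mathbf f=B\mathbf g$, and every component of $\mathbf g$ in block $i$ omits $x_i$. The coefficients cost $O(sWD_u)=O(Wp^u)$ edges, and recombining the tables costs $O(sp^u)=O(Wp^u)$ edges.

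This is a $(W,s)$-reduction over $\mathbb F_2$ with $W=O(m)$ and $s\le\gamma pW$. Lemma 6 proves part 1 of Theorem 2.

### 6.2 Reed–Solomon circuits

Let $K=\mathbb F_n$ and $r\le n^{1/2-\varepsilon}$. For large $m$, every exponent below $r$ has binary weight at most $(1/2-\varepsilon/2)m$.

Apply Lemma 7 with $\rho=\varepsilon m$, followed by the circuit of part 1 with $\varepsilon/2$ in place of $\varepsilon$, now interpreted over $K$. The result evaluates polynomials of degree less than $r$ on $K$. It has two parts:

- The first has $O(m^4D_m)$ edges. Each costs $O(m^2)$ XOR gates, for a total of $o(n)$ by (4).
- The second has $O(n)$ edges with weights in $\mathbb F_2$. Each costs at most $m$ XOR gates.

Evaluation therefore costs $O(nm)$ XOR gates. Reversing the circuit over $K$ gives the same bound for the syndromes.

To encode, put zeros in the parity positions and compute the syndromes. Multiplying them by a fixed $r\times r$ inverse Vandermonde matrix gives the parity symbols. This uses $O(r^2m^2)=o(n)$ further gates.

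To decode, use Section 5.1 without erasures. From the syndromes, compute $\Lambda$, $\Omega$ and

$$
\Phi=\Omega\,(\Lambda')^{-1}\bmod\Lambda,
$$

taking $\Phi=0$ if $\Lambda=1$. The inverse exists because $\Lambda$ is squarefree. Classical polynomial arithmetic and the Euclidean algorithm do this in time $r^2m^{O(1)}$ on a multitape Turing machine. By (F4), a circuit of size $r^2m^{O(1)}=o(n)$ suffices.

Finally, evaluate $\Lambda$ and $\Phi$ on $K$, and output

$$
c_z=
\begin{cases}
y_z+\Phi(z)&\text{if }\Lambda(z)=0,\\
y_z&\text{otherwise.}
\end{cases}
$$

This last step takes $O(m)$ gates per position. The total size is $O(nm)$, which proves part 2. ∎

## References

1. S.-J. Lin, T. Y. Al-Naffouri, Y. S. Han. FFT algorithm for binary extension finite fields and its application to Reed–Solomon codes. *IEEE Trans. Inform. Theory* 62 (2016). arXiv:1503.05761.
2. S.-J. Lin, W.-H. Chung, Y. S. Han. Novel polynomial basis and its application to Reed–Solomon erasure codes. *FOCS* 2014. arXiv:1404.3458.
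3. J. Justesen. On the complexity of decoding Reed–Solomon codes. *IEEE Trans. Inform. Theory* 22 (1976).
4. N. Tang, Y. S. Han. A new decoding method for Reed–Solomon codes based on FFT and modular approach. *IEEE Trans. Commun.* 70 (2022).
5. L. Yu, S.-J. Lin, H. Hou, Z. Li. Reed–Solomon coding algorithms based on Reed–Muller transform for any number of parities. *IEEE Trans. Comput.* 72 (2023).
6. G. Deng et al. Low-complexity partially parallel LCH-FFT architectures for Reed–Solomon coding. arXiv:2612.07103.
7. C. Bouillaguet et al. Fast exhaustive search for polynomial systems in $\mathbb F_2$. *CHES* 2010.
8. OpenAI. An explicit power saving for the exact discrete Fourier transform. Preprint, September 2026, github.com/openai/math.
9. X. Chen. Enumerating the first $k$ primes in deterministic $O(k)$ time. arXiv:2612.05929.
10. T. S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720.
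11. D. Uhlig. On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. *Math. Notes* 15 (1974).
12. S. V. Fedorenko, P. V. Trifonov. Finding roots of polynomials over finite fields. *IEEE Trans. Commun.* 50 (2002). arXiv:cs/0606035.
13. L. G. Valiant. Graph-theoretic properties in computational complexity. *J. Comput. System Sci.* 13 (1976).
14. O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. System Sci.* 22 (1981).
15. J. von zur Gathen, J. Gerhard. *Modern Computer Algebra*, 3rd ed. Cambridge University Press, 2013.
16. D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inform. Theory* 42 (1996).
17. N. Pippenger, M. J. Fischer. Relations among complexity measures. *J. ACM* 26 (1979).
18. S. Jaggi et al. Polynomial time algorithms for multicast network code construction. *IEEE Trans. Inform. Theory* 51 (2005).
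19. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Cryptography with constant computational overhead. *STOC* 2008.
20. E. Druk, Y. Ishai. Linear-time encodable codes meeting the Gilbert–Varshamov bound and their cryptographic applications. *ITCS* 2014.
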